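\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\newtheorem{lock}{Lock}
\newcommand{\tc}{\mathrm{tc}}
\newcommand{\dtc}{\mathrm{dtc}}

\title{A superlinear width for the unique finite shape of a non-cooperative tile assembly system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The abstract tile assembly model (aTAM) of \cite{Winfree} describes the growth of \textsc{DNA} structures from square tiles. In its non-cooperative version, one matching side is enough for a tile to attach. A finite shape then costs a number of tile types at least linear in its diameter if mismatches are forbidden \cite{MSS}, or if the terminal assembly is unique \cite{IR}. Without these restrictions, $n$ tile types can place a path of width $n\log n$ in every terminal assembly \cite{MR}, but that result does not require the terminal assemblies to have the same shape.

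In this paper, we show that the linear bound fails when only the shape is unique. More precisely, we give systems with $n$ tile types whose terminal assemblies all form one simply connected shape, of width $\Omega(n\log n)$ and with $\Omega(n^2\log n)$ cells. A variant builds all but a vanishing fraction of a long rectangle at a cost linear in its short side. We also give shapes which cost $O(n)$ tile types, but $\Omega(n^{3/2})$ if the terminal assembly has to be unique.
\end{abstract}

\section{Introduction}

In algorithmic self-assembly, a structure is described by the list of its components and by the way they stick together. Each kind of component has to be designed and synthesized, so the aim is to obtain a large and precise structure from a short list.

Winfree's \emph{abstract Tile Assembly Model} (aTAM) \cite{Winfree} makes this aim formal. Square tiles with glues on their sides attach one at a time to a seed, in an arbitrary order, until the assembly is terminal. A system builds a shape if all its terminal assemblies have this shape. The least number of tile types needed is the \emph{tile complexity} of the shape \cite{RW}. When a tile can be made to wait for two neighbours (cooperative aTAM, or temperature $2$), this number may be very small: $O(\log N/\log\log N)$ types suffice for an $N\times N$ square \cite{ACGH}.

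\subsection{Non-cooperative aTAM}

At temperature $1$ a tile cannot wait for a second neighbour, and one branch can influence another only by standing in its way. Rothemund and Winfree \cite{RW} built the $N\times N$ square with $2N-1$ types and conjectured that this is optimal. Two linear lower bounds are known under extra hypotheses. Maňuch, Stacho and Stoll \cite{MSS} bound the number of types from below by the Manhattan diameter of the shape, for systems without mismatches. Ivanov and Regnault \cite{IR} allow mismatches and prove a bound linear in the diameter for \emph{directed} systems, which have a single terminal assembly. Both results concern the diameter rather than squares in particular. They leave open whether a linear bound holds for every system which builds a finite shape.

On the constructive side, Meunier \cite{Meunier} obtained systems with $n$ types whose terminal assemblies are finite and have height about $2n$. He asked for the largest $s$ such that all terminal assemblies of a system with $n$ types have size $s$. Meunier and Regnault \cite{MR} then placed a common path of width $\Omega(n\log n)$ in all the terminal assemblies. These \emph{efficient paths} come with by-products which block each other, and the theorem of \cite{MR} does not control the final shape. In the other direction, the pumping lemma of \cite{MRW} says that a path of exponential width can be either pumped or blocked.

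The difference between a unique shape and a unique terminal assembly was studied at temperature $2$ by Bryans, Chiniforooshan, Doty, Kari and Seki \cite{BCDKS}. They found finite shapes whose directed complexity is about $3/2$ times their complexity, and asked for a superlinear gap.

\subsection{Our contribution}

We show that the diameter of a shape is not a lower bound on its tile complexity at temperature $1$, even up to a constant factor. With $n$ types, we build exact shapes as wide as the efficient paths of \cite{MR}, up to a constant (Theorem~\ref{th:main}). To our knowledge, no superlinear width was known for a unique finite shape.

This result has several consequences. Firstly, the hypotheses of \cite{MSS} and \cite{IR} cannot be replaced by uniqueness of the shape. Secondly, the common size in Meunier's question is $\Omega(n^2\log n)$ when counted in tiles, whereas directed systems are limited to $O(n^2)$. Thirdly, the shapes can be made almost rectangular (Theorem~\ref{th:rect}), so a linear lower bound for long rectangles would have to use their exact boundary. Finally, a second and simpler construction gives a polynomial gap for the temperature $1$ version of the question of \cite{BCDKS} (Theorem~\ref{th:gap}).

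We do not determine the complexity of exact squares or rectangles, and we prove no upper bound on the width of a unique shape.

Section~\ref{sec:def} gives the definitions and the statements, and Section~\ref{sec:road} is an informal roadmap. Sections~\ref{sec:words} and~\ref{sec:lanes} contain the main construction. Section~\ref{sec:rings} is independent of them and proves the polynomial gap. Section~\ref{sec:end} chooses the parameters and concludes the proof of the main theorem.

\section{Abstract tile assembly model}\label{sec:def}

\subsection{Definitions and main theorems}

A \emph{tile type} is a unit square with a \emph{glue} on each side. A glue has a label and a strength, here $0$ or $1$. Given a finite set $T$ of types, an \emph{assembly} is a partial map from $\mathbb Z^2$ to $T$ with connected domain. Two adjacent tiles form a \emph{bond} if their abutting glues are equal and have strength $1$.

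A \emph{system} is a set $T$ together with a \emph{seed}. Throughout, the temperature is $1$ and the seed is a single tile. A tile can \emph{attach} at an empty cell if it forms at least one bond there. An assembly is \emph{producible} if it is obtained from the seed by attachments, and \emph{terminal} if moreover no tile can attach to it. Every producible assembly extends to a terminal one. A system is \emph{directed} if it has exactly one terminal assembly.

A system \emph{builds} (or strictly self-assembles) a shape $S\subseteq\mathbb Z^2$ if every terminal assembly has domain $S$. We write $\tc(S)$ for the least number of types of a system which builds $S$, and $\dtc(S)$ for the same minimum over directed systems. The \emph{width} of a shape is its number of columns. A \emph{bargraph} is a finite shape whose rows are consecutive and are all segments starting in the same column. A bargraph is simply connected.

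\begin{theorem}\label{th:main}
For every $n\ge 80$ there is a bargraph $S_n$ with $\tc(S_n)\le n$, whose width is at least $\lfloor n/8\rfloor\log_3(n/40)$ and which has $\Omega(n^2\log n)$ cells.
\end{theorem}

\begin{theorem}\label{th:rect}
For infinitely many $h$, there are a rectangle with $h$ rows and $\Theta(h\log h/\log\log h)$ columns and a bargraph $S$ inside it such that $\tc(S)\le 9h$. The shape $S$ contains all the rows of the rectangle in full, except for a fraction $O(\log\log h/\log h)$ of them.
\end{theorem}

\begin{theorem}\label{th:gap}
For every $r\ge2$ there is a finite shape $G_r$ with $\tc(G_r)\le 17r$ and $\dtc(G_r)\ge r^{3/2}-r$.
\end{theorem}

The proofs of these three theorems are self-contained. The following result is used only to compare the first two with directed systems.

\begin{fact}[\cite{IR}, Theorem 1]\label{fact:IR}
Consider a directed temperature $1$ system with type set $T$ and a seed of $|\sigma|$ tiles. If its terminal assembly is finite, then any two of its tiles differ by at most $7|\sigma|+58|T|+30$ in each coordinate.
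\end{fact}

\subsection{Calls}

We describe our tile sets by \emph{calls}. A type may call at most one type in each of the four directions. We require that:
\begin{itemize}
\item the type of the seed is never called;
\item every other type $t$ is always called in one and the same direction; the side of $t$ which faces the caller is its \emph{input side};
\item no type makes a call through its input side.
\end{itemize}
The input side of $t$ and all the sides which call $t$ carry the label $t$ with strength $1$. All other sides have strength $0$.

\begin{lemma}\label{lem:calls}
Consider a producible assembly of such a system. Every tile other than the seed has a neighbour on its input side which calls it, its \emph{parent}. A type can attach at an empty cell if and only if a neighbouring tile calls it there.
\end{lemma}

\begin{proof}
All the sides which call $t$ face the same direction, and the only side labelled $t$ which faces the opposite direction is the input side of $t$. Hence every bond joins a calling side to an input side. Suppose that all the present tiles, apart from the seed, have a parent. Then no input side faces an empty cell. A new tile must therefore bind by its own input side, so it has a parent too. Conversely, a type which is called at an empty cell forms a bond there.
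\end{proof}

\section{State of the art, roadmap and main obstacles}\label{sec:road}

This section is informal. It isolates two difficulties, called \emph{locks}, and explains how they are solved.

\subsection{Reusing a long path}

A shape which is much wider than its number of types must use some long paths several times. These repetitions have to stop, and they can only be stopped by tiles placed earlier. In \cite{Meunier,MR}, a long part is reused together with gaps which shrink geometrically. We follow the same principle.

Our shape is made of rectangles of length $L$, called \emph{lanes}. Each lane has a \emph{level} between $0$ and $K$, and starts lanes of lower levels at its east end. The height of a lane is exponential in its level. The types which cover its length are shared by all the levels.

\begin{lock}\label{lock:level}
The level must reach the east end of a lane without being recorded in the types which travel there.
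\end{lock}

The level is carried by the distance between two rows. A lane of level $k$ starts with a \emph{head}, which is specific to $k$ and places an obstacle above row $m_k$. A shared \emph{hairpin} then runs to the east end and back, along rows $-1$ and $0$. Next, a \emph{ladder} climbs until it meets the obstacle, and sends a \emph{feeder} east in row $m_k$. At the east end, the feeder starts a \emph{reader}, which descends until it meets the hairpin. The reader thus executes the first $m_k$ letters of a fixed word, and these letters say which lanes to start.

\subsection{Competing readers}

The ladder does not know the level. It therefore sends feeders in all the rows $m_1,\dots,m_k$, and $k$ readers enter the same column. Each of them can block those above it.

\begin{lock}\label{lock:race}
The lanes which are started must not depend on which reader obtains each cell of the column.
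\end{lock}

Copies of a path placed at different offsets, and their intersections, are also the central objects of \cite{MRW,IR}. In a directed system, two paths which meet must agree on the tile, and this leads to the linear bound of \cite{IR}. Our readers do not agree on the tile. They agree only on the call made to the east, and this is enough to fix the shape.

For this, we choose a word whose prefixes of lengths $m_1,m_2,\dots$ are suffixes of each other. All the readers then start the same lanes in the same rows. Lock~\ref{lock:race} is solved by Lemma~\ref{lem:words} and Lock~\ref{lock:level} by Lemma~\ref{lem:sound}.

\section{Nested words}\label{sec:words}

Fix integers $K\ge1$, $M\ge1$ and $L\ge4$. Define
\[
m_0=0,\qquad h_k=m_k+4,\qquad m_{k+1}=2m_k+Mh_k .
\]
Thus $h_0=4$ and $h_{k+1}=(M+2)h_k-4$. In particular $h_{k+1}\ge 2h_k$ and $Mh_k\le h_{k+1}\le(M+2)h_k$.

We use the alphabet $\{0,\dots,K-1\}\cup\{\bullet\}$. The \emph{block} $X_k$ of level $k$ is the letter $k$ followed by $h_k-1$ copies of $\bullet$. Let $W_0$ be the empty word and, for $k<K$, let
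\[
W_{k+1}=W_k\,X_k^{M}\,W_k .
\]
This is a variant of the words of Zimin \cite{Zimin}. The $t$-th symbol of a word $W$ is denoted by $W[t]$, starting from $t=1$.

\begin{lemma}\label{lem:words}
The word $W_k$ has length $m_k$ and is a concatenation of blocks of levels less than $k$. Moreover, if $j\le k\le K$ and $1\le v\le m_j$, then
\[
W_K[m_j-v+1]=W_k[m_k-v+1].
\]
\end{lemma}

\begin{proof}
The first claim follows by induction on $k$. By definition, $W_j$ is a prefix and a suffix of $W_{j+1}$, hence of every later word. Since it is a prefix of $W_K$, the left-hand side equals $W_j[m_j-v+1]$. Since it is a suffix of $W_k$, so does the right-hand side.
\end{proof}

\section{Lanes}\label{sec:lanes}

We first define a shape, then a system, and then prove that the system builds the shape.

\subsection{The shape}

\begin{definition}
A \emph{lane} of level $k$ is a translate of the rectangle
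\[
\{(u,v): 0\le u\le L-1,\ -1\le v\le m_k+2\},
\]
which has $h_k$ rows. We name its cells by these local coordinates. Its \emph{entry} is the cell $(0,m_k+2)$. For each $1\le v\le m_k$ such that $W_k[m_k-v+1]$ is an integer $i$, the lane of level $i$ with entry $(L,v)$ is a \emph{child} of this lane.
\end{definition}

In other words, $W_k$ is written downwards along the rows $m_k,\dots,1$, and each block of level $i$ marks the $h_i$ rows of one child. By Lemma~\ref{lem:words}, the children have lower levels and their rows partition $\{1,\dots,m_k\}$.

Let $S(K,M,L)$ be the union of one lane of level $K$, the \emph{root}, and of all its descendants. Lanes of different generations use different columns, and lanes of the same generation use different rows. The lanes are therefore pairwise disjoint. Each row of a lane either ends there or is continued by one child, so $S(K,M,L)$ is a bargraph with $h_K$ rows. Levels decrease from parent to child and can decrease by exactly one, so its width is $(K+1)L$.

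For example, the row lengths of $S(2,1,L)$, divided by $L$, are
\[
1,1,\quad 2,2,2,2,\quad 2,2,3,3,3,3,2,2,\quad 2,2,2,2,\quad 1,1 .
\]

\subsection{The tile set}

The types and their calls are given in Table~\ref{tab:calls}. The seed is a tile of type $H^K_1$ at the entry of the root. This type is never called, since $K$ is not a letter of $W_K$. The other two requirements on calls can be read from the table.

\begin{table}[ht]
\centering
\begin{tabular}{l|l|l}
Family & Type & Calls\\\hline
Head of level $k$, & $H^k_1$ & east $H^k_2$\\
$0\le k\le K$ & $H^k_2$ & south $H^k_3$, east $B_{L-2}$\\
 & $H^k_3$ & west $H^k_4$, east $B_{L-2}$\\
 & $H^k_i$, $4\le i\le m_k+5$ & south $H^k_{i+1}$\\
 & $H^k_{m_k+6}$ & east $U_1$\\\hline
Hairpin & $U_i$, $1\le i\le L-2$ & east $U_{i+1}$\\
 & $U_{L-1}$ & north $U_L$\\
 & $U_i$, $L\le i\le 2L-3$ & west $U_{i+1}$\\
 & $U_{2L-2}$ & north $A_1$\\\hline
Ladder & $A_v$, $1\le v\le m_K$ & north $A_{v+1}$ if $v<m_K$;\\
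 & & east $F_2$ if $v\in\{m_1,\dots,m_K\}$,\\
 & & east $B_{L-3}$ otherwise\\\hline
Feeder & $F_u$, $2\le u\le L-3$ & east $F_{u+1}$\\
 & $F_{L-2}$ & east $R_1$\\\hline
Filler & $B_i$, $1\le i\le L-2$ & east $B_{i-1}$ if $i>1$\\\hline
Reader & $R_t$, $1\le t\le m_K$ & south $R_{t+1}$ if $t<m_K$;\\
 & & east $H^i_1$ if $W_K[t]$ is an integer $i$
\end{tabular}
\caption{The tile set. Only the heads depend on the level.}\label{tab:calls}
\end{table}

\begin{lemma}\label{lem:count}
This system has at most $4L+5h_K$ types.
\end{lemma}

\begin{proof}
The hairpin, the feeder and the filler use $(2L-2)+(L-3)+(L-2)\le4L$ types. The ladder and the reader use $2m_K\le 2h_K$ types. Since $h_{k+1}\ge2h_k$, the heads use
\[
\sum_{k=0}^K(h_k+2)\le 2h_K+2(K+1)\le 3h_K
\]
types.
\end{proof}

\subsection{Legal tiles}

We now list the types which may appear in each cell, see Figure~\ref{fig:lane}.

\begin{definition}\label{def:legal}
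Consider a lane of level $k$ of $S(K,M,L)$ and let $m=m_k$. The following tiles are \emph{legal}:
\begin{enumerate}
\item $H^k_1$, $H^k_2$, $H^k_3$ at $(0,m+2)$, $(1,m+2)$, $(1,m+1)$ respectively, and $H^k_i$ at $(0,m+5-i)$ for $4\le i\le m+6$;
\item $U_u$ at $(u,-1)$ and $U_{2L-1-u}$ at $(u,0)$, for $1\le u\le L-1$;
\item $A_v$ at $(1,v)$, for $1\le v\le m$;
\item at $(u,v)$ with $2\le u\le L-2$ and $1\le v\le m$, the type $F_u$ if $v\in\{m_1,\dots,m_k\}$, and $B_{L-1-u}$ otherwise;
\item $B_{L-u}$ at $(u,m+1)$ and at $(u,m+2)$, for $2\le u\le L-1$;
\item at $(L-1,v)$ with $1\le v\le m$, every type $R_{m_j-v+1}$ such that $j\le k$ and $m_j\ge v$.
\end{enumerate}
No other tile is legal.
\end{definition}

Each cell of the lane occurs in exactly one item. Only the cells of item~6, the \emph{reading cells}, can have several legal types.

\begin{figure}[ht]
\[
\begin{array}{r|ccccccc|l}
6 & H^1_1 & H^1_2 & B_5 & B_4 & B_3 & B_2 & B_1 &\\
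5 & H^1_4 & H^1_3 & B_5 & B_4 & B_3 & B_2 & B_1 &\\
4 & H^1_5 & A_4 & F_2 & F_3 & F_4 & F_5 & R_1 & \to H^0_1\\
3 & H^1_6 & A_3 & B_4 & B_3 & B_2 & B_1 & R_2 &\\
2 & H^1_7 & A_2 & B_4 & B_3 & B_2 & B_1 & R_3 &\\
1 & H^1_8 & A_1 & B_4 & B_3 & B_2 & B_1 & R_4 &\\
0 & H^1_9 & U_{12} & U_{11} & U_{10} & U_9 & U_8 & U_7 &\\
-1 & H^1_{10} & U_1 & U_2 & U_3 & U_4 & U_5 & U_6 &
\end{array}
\]
\caption{A lane of level $1$ for $M=1$ and $L=7$. The ladder is stopped by $H^1_3$ and the reader by $U_7$. In a lane of level $2$, the ladder goes on to row $16$ and starts a second reader, which competes with the first one for rows $1$ to $4$.}\label{fig:lane}
\end{figure}

\begin{lemma}\label{lem:legal}
Consider a legal tile in a lane of level $k$.
\begin{enumerate}
\item[(a)] If it is at a reading cell $(L-1,v)$, then it calls $H^i_1$ to the east if and only if the lane has a child of level $i$ with entry $(L,v)$.
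\item[(b)] Each of its calls asks for a legal tile, with two possible exceptions: a call to the north from $(1,m_k)$, and a call to the south from the reading cell $(L-1,1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The tile in (a) has type $R_{m_j-v+1}$ for some $j\le k$. Its east call is given by $W_K[m_j-v+1]$, which equals $W_k[m_k-v+1]$ by Lemma~\ref{lem:words}. This is the symbol which defines the children, so (a) holds.

For (b), compare Table~\ref{tab:calls} with Definition~\ref{def:legal}. The head and the hairpin follow items~1 and~2. The fillers called by $H^k_2$ and $H^k_3$ follow item~5. The call to the north from $(1,v)$ follows item~3 when $0\le v<m_k$. For $1\le v\le m_k$, we have $v\in\{m_1,\dots,m_K\}$ exactly when $v\in\{m_1,\dots,m_k\}$, so the east call of $A_v$ and the row which it starts follow item~4. The feeder in row $m_j$ calls $R_1$ at $(L-1,m_j)$, where it is legal. For $v>1$, the reader $R_{m_j-v+1}$ at $(L-1,v)$ calls $R_{m_j-(v-1)+1}$ at $(L-1,v-1)$, where it is legal. The east calls of the readers are legal by (a).
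\end{proof}

\subsection{All the terminal assemblies have the same shape}

The first step is to show that the two exceptional calls are always blocked.

\begin{lemma}\label{lem:sound}
Every tile of a producible assembly is legal.
\end{lemma}

\begin{proof}
The seed is legal. Consider a finite producible assembly $\alpha$ whose tiles are legal, and attach one more tile. By Lemma~\ref{lem:calls}, this tile is called by a tile of $\alpha$, which lies in a lane of some level $k$. By Lemma~\ref{lem:legal}, it suffices to show that the two exceptional calls point to cells which are occupied in $\alpha$. We do so by following parents, using Lemma~\ref{lem:calls} and the legality of $\alpha$.

Suppose first that $(1,v)$ is occupied for some $0\le v\le m_k$. Its successive ancestors descend the ladder to $U_{2L-2}$ at $(1,0)$, follow the hairpin back to $U_1$ at $(1,-1)$, and then follow the head back to the entry. Hence the whole hairpin and the whole head are present. In particular $(1,m_k+1)$ is occupied, which blocks the first exceptional call.

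Suppose now that a reading cell $(L-1,v)$ is occupied, by the type $R_{m_j-v+1}$. Its successive ancestors climb the column to $R_1$ at $(L-1,m_j)$, and then follow the feeder back to the ladder tile at $(1,m_j)$. By the previous paragraph the hairpin is present. In particular $(L-1,0)$ is occupied, which blocks the second exceptional call.
\end{proof}

\begin{lemma}\label{lem:build}
The system builds $S(K,M,L)$.
\end{lemma}

\begin{proof}
Let $\alpha$ be a terminal assembly. By Lemma~\ref{lem:sound}, its tiles are legal, so its domain is contained in $S(K,M,L)$. Since $\alpha$ is terminal, every call of one of its tiles points to an occupied cell.

Consider a lane of level $k$ whose entry is occupied. We show that the lane is full and that the entries of its children are occupied. Every cell of items~1 to~5 has a single legal type, and is reached from the entry by a sequence of calls through such cells. These cells are therefore occupied. If $k=0$, there is nothing more to prove.

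If $k\ge1$, the feeder in row $m_k$ makes a call into $(L-1,m_k)$, so this cell is occupied. Suppose that a reading cell $(L-1,v)$ with $v>1$ is occupied. Its type is $R_t$ with $t=m_j-v+1<m_K$, so it makes a call to the south and $(L-1,v-1)$ is occupied too. Thus all the reading cells are occupied. By Lemma~\ref{lem:legal}(a), whichever types they hold, they make a call into the entry of every child.

The entry of the root holds the seed. By induction on the generations, all the lanes are full.
\end{proof}

\section{Rings}\label{sec:rings}

This section proves Theorem~\ref{th:gap}. As in \cite{BCDKS}, two branches compete to close a cycle. Here they overlap on a long segment, so the same two branches can close cycles of many different sizes. A directed system has to choose where they meet, and has to remember this choice along a long path.

\subsection{The shape and a small system}

Fix $r\ge2$. For $1\le s\le r$, the \emph{ring} $O_s$ is the cycle of cells with successive corners
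\[
(0,0),\ (0,3r),\ (2,3r),\ (2,s+r),\ (4,s+r),\ (4,s),\ (2,s),\ (2,0).
\]
Its \emph{foot} is $(1,0)$. Its \emph{junction} is the segment $I_s$ from $(2,s+r)$ to $(2,3r)$, which has $2r-s+1$ cells. The shape $G_r$ consists of the rings $O_s+(6s,0)$, the cells $(6s+1,-1)$ below their feet, and the segment from $(7,-2)$ to $(6r+1,-2)$. Every cell of a ring other than its foot has exactly two neighbours in $G_r$. We use local coordinates in each ring.

\begin{lemma}\label{lem:ringup}
We have $\tc(G_r)\le17r$.
\end{lemma}

\begin{proof}
We use calls, with the seed at $(7,-2)$. Give a private type to each cell of the bottom segment and, for each ring, to the cells $(1,-1)$, $(1,0)$, $(0,0)$ and $(2,0)$. This takes $10r-5$ types. The remaining types are shared by all the rings.
\begin{itemize}
\item The tile at $(0,0)$ calls a path of $4r+1$ types. This path climbs to $(0,3r)$, passes through $(1,3r)$, and ends with a \emph{tail} of $r$ tiles going south from $(2,3r)$.
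\item There are types $D_1,\dots,D_r$, where $D_i$ calls $D_{i-1}$ to the north for $i>1$. The tile at $(2,0)$ of $O_s$ calls $D_s$ to the north, so that $D_1$ is at $(2,s)$.
\item The type $D_1$ calls a path of $2r+3$ types to the east. This path passes through $(3,s)$, climbs from $(4,s)$ to $(4,s+r)$, passes through $(3,s+r)$, and ends with a tail of $r$ tiles going north from $(2,s+r)$.
\end{itemize}
The total is $17r-1$ types.

Since $r\le|I_s|\le2r$, both tails stay in $I_s$ and their ranges cover it. By Lemma~\ref{lem:calls}, no tile is placed outside $G_r$, and the only competition is between the two tails of a ring. In a terminal assembly, either both tails are complete or one of them is blocked by the other. In both cases $I_s$ is full.
\end{proof}

\subsection{Lower bound for directed systems}

Consider a directed system which builds $G_r$, with type set $T$ and terminal assembly $\gamma$. Any simple path of bonds of $\gamma$ starting at the seed can be grown on its own. Conversely, every producible tile belongs to $\gamma$.

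We keep only the rings which do not contain the seed; there are at least $r-1$ of them. Such a ring is entered through its foot, and its tiles are connected by bonds. Hence at most one edge of the ring is not a bond.

Two \emph{routes} start at the foot and follow the ring in opposite directions. The left route goes through $(0,0)$, descends $I_s$ and ends at $(3,s+r)$. The right route goes through $(2,0)$, climbs $I_s$ and ends at $(1,3r)$. They share exactly the edges between $(1,3r)$ and $(3,s+r)$ along $I_s$. The \emph{body} of a route consists of $r$ cells: $(0,2r+1),\dots,(0,3r)$ for the left one, and $(4,s+1),\dots,(4,s+r)$ for the right one.

A route is \emph{active} if all its edges are bonds up to the cell which precedes $I_s$. Its \emph{trace} is then the sequence of directions which it follows from the top of its body, up to its first edge which is not a bond or up to its end.

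\begin{lemma}\label{lem:trace}
Consider two active routes on the same side, possibly in the same ring. Suppose that $\gamma$ has the same type at a cell $p$ of the first body and at a cell $p'$ of the second. Then $p$ and $p'$ are at the same distance from the tops of their bodies, and the two traces are equal.
\end{lemma}

\begin{proof}
Let $P$ be the path of tiles of the first route from $p$ to the end of its trace. Grow a simple path from the seed to $p'$ which ends along the second route, and continue with the translate of $P$ starting at $p'$.

As long as this translate stays in $G_r$, it follows the ring away from the tiles already placed, because the cells involved have only two neighbours in $G_r$. It turns at most three times, counting the turn at the top of the body, and makes at most one step after a third turn. It therefore cannot pass the end of the second route, and it is never blocked. Nor can it leave $G_r$, since its first tile outside $G_r$ would be producible.

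Thus the whole translate is producible and lies on the second route. As the first route is active, $P$ contains the turn at the top of its body. This turn must occur at the top of the second body, so the two distances are equal. The tiles of the translate belong to $\gamma$, so the edges which it uses are bonds of $\gamma$. The first trace is therefore a prefix of the second. By symmetry, they are equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:gap}]
The upper bound is Lemma~\ref{lem:ringup}. For the lower bound, let $a$ and $b$ be the numbers of distinct traces of active left routes and of active right routes.

Consider one of the rings which we kept. If one of the edges shared by its two routes is not a bond, then both routes are active. Each trace gives the number of cells of $I_s$ reached by its route, and these two numbers add up to $|I_s|$. Otherwise, one of the routes consists entirely of bonds, and its trace alone gives $|I_s|$.

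In both cases $s$ is determined, by a pair of traces or by a single trace. Hence $r-1\le ab+a+b$, that is, $(a+1)(b+1)\ge r$. One side therefore has at least $\sqrt r-1$ distinct traces. Choose one route for each of them. By Lemma~\ref{lem:trace}, all the cells of their bodies hold different types, so $|T|\ge r(\sqrt r-1)$.
\end{proof}

\section{Width, area and conclusion}\label{sec:end}

Lemmas~\ref{lem:count} and~\ref{lem:build} show that the bargraph $S(K,M,L)$, of width $(K+1)L$ and height $h_K$, satisfies
\begin{equation}\label{eq:cost}
\tc\bigl(S(K,M,L)\bigr)\le 4L+5h_K .
\end{equation}
It remains to choose the parameters.

\begin{proof}[Proof of Theorem~\ref{th:main}]
Take $M=1$, so that $h_k=2\cdot3^k+2$. Let $L=\lfloor n/8\rfloor$ and let $K$ be the largest integer such that $h_K\le n/10$. Since $n\ge80$, we have $K\ge1$ and $L\ge4$. Let $S_n=S(K,1,L)$. By \eqref{eq:cost}, $\tc(S_n)\le n$.

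By maximality of $K$, we have $3^{K+1}>n/20-1\ge n/40$. The width $(K+1)L$ is therefore at least $\lfloor n/8\rfloor\log_3(n/40)$.

For the area, let $b_k$ be the sum of the heights of the strict descendants of a lane of level $k$. We have $b_0=0$, and $W_{k+1}=W_kX_kW_k$ gives
\[
b_{k+1}=2b_k+(h_k+b_k)\ge 3b_k+2\cdot3^k .
\]
By induction, $b_K\ge 2K\cdot3^{K-1}$. Since $3^{K-1}>n/360$, the shape has at least $Lb_K=\Omega(n^2\log n)$ cells.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rect}]
Take $K\ge3$, $M=K^2$ and $L=h=h_K$, and let $S=S(K,M,L)$. By \eqref{eq:cost}, $\tc(S)\le9h$. Since $4M^K\le h\le4(M+2)^K$, we have $K=\Theta(\log h/\log\log h)$. The shape lies in a rectangle with $h$ rows and $(K+1)h$ columns.

A lane of level $k+1$ has $M$ children of level $k$. Hence the $K$-th generation below the root contains $M^K$ lanes, which have four rows each and reach the east side of the rectangle. The fraction of full rows is thus at least
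\[
\frac{4M^K}{h}\ge\Bigl(\frac{M}{M+2}\Bigr)^K\ge1-\frac{2K}{M}=1-\frac2K .\qedhere
\]
\end{proof}

\begin{corollary}
The shapes of Theorem~\ref{th:main} satisfy $\dtc(S_n)=\Omega(n\log n)$. Those of Theorem~\ref{th:rect} satisfy $\dtc(S)=\Omega(h\log h/\log\log h)$.
\end{corollary}

\begin{proof}
By Fact~\ref{fact:IR}, a directed system with a single seed tile which builds a finite shape of width $w$ has at least $(w-38)/58$ types.
\end{proof}

Two questions remain. We do not know whether $n\log n$ is the largest possible order for the width of a finite shape of complexity $n$. We also do not know whether the missing rows in Theorem~\ref{th:rect} can be completed, or whether exact rectangles and squares obey a linear lower bound after all.

\begin{thebibliography}{10}

\bibitem{ACGH} L.~Adleman, Q.~Cheng, A.~Goel and M.-D.~Huang. Running time and program size for self-assembled squares. In \emph{STOC}, 2001.

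\bibitem{BCDKS} N.~Bryans, E.~Chiniforooshan, D.~Doty, L.~Kari and S.~Seki. The power of nondeterminism in self-assembly. \emph{Theory of Computing} 9, 2013. arXiv:1006.2897.

\bibitem{IR} S.~Ivanov and D.~Regnault. A linear bound for the size of the finite terminal assembly of a directed non-cooperative tile assembly system. arXiv:2405.18630, 2024.

\bibitem{MSS} J.~Maňuch, L.~Stacho and C.~Stoll. Two lower bounds for self-assemblies at temperature 1. \emph{Journal of Computational Biology} 17(6), 2010.

\bibitem{Meunier} P.-É.~Meunier. Non-cooperative algorithms in self-assembly. In \emph{UCNC}, 2015. arXiv:1406.6889.

\bibitem{MR} P.-É.~Meunier and D.~Regnault. Non-cooperatively assembling large structures. In \emph{DNA 25}, 2019. arXiv:1902.02253.

\bibitem{MRW} P.-É.~Meunier, D.~Regnault and D.~Woods. The program-size complexity of self-assembled paths. In \emph{STOC}, 2020. arXiv:2002.04012.

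\bibitem{RW} P.~W.~K.~Rothemund and E.~Winfree. The program-size complexity of self-assembled squares. In \emph{STOC}, 2000.

\bibitem{Winfree} E.~Winfree. \emph{Algorithmic Self-Assembly of DNA}. PhD thesis, California Institute of Technology, 1998.

\bibitem{Zimin} A.~I.~Zimin. Blocking sets of terms. \emph{Mathematics of the USSR-Sbornik} 47(2), 1984.

\end{thebibliography}

\end{document}
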